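\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QED}{\hspace*{\fill}\rule{2.5mm}{2.5mm}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\po}{\partial_\omega}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\begin{document}

\begin{center}
\Large{\bf The plane wave parametrix on a rough background:\\ a short proof of its construction and control at initial time}
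\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The proof of the bounded $L^2$ curvature theorem uses a plane wave parametrix whose phase has very little regularity. Szeftel showed that this parametrix generates all finite energy Cauchy data, with a bound on its coefficients. We give a short self-contained proof of his theorem, from a subset of his assumptions. The $L^2$ bound comes from a Whitney decomposition in angle, with one integration by parts for each pair of cells. Existence comes from a descent: a function orthogonal to the range of the parametrix could be localized to narrower and narrower cones, until it reached a scale at which the parametrix is close to a Fourier transform.

\section{Introduction}

Let $(\mathcal{M},{\bf g})$ be a four dimensional solution of the Einstein vacuum equations ${\bf R}_{\al\beta}=0$, with asymptotically flat initial data $(\s,g,k)$. The bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS} bounds its lifespan from below in terms of the volume radius of $\s$ and the $L^2$ norms of $\nabla k$ and of the curvature of $g$. The bilinear estimates in the proof are obtained by approximating solutions of $\square_{\bf g}\phi=0$ by superpositions of curved plane waves,
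\begin{equation}\label{param}
\int_{\Sp}\int_0^{\infty}e^{i\la u(t,x,\om)}f(\la\om)\la^2d\la\, d\om,
\end{equation}
where $u$ solves the eikonal equation. Szeftel's analysis of \eqref{param} has four steps:
{\em\begin{enumerate}
\item[{\bf C1}] Construct the phase on $\s$ and estimate it \cite{Sz1}.
\item[{\bf C2}] Show that the parametrix is bounded at $t=0$ and generates arbitrary data \cite{Sz2}.
\item[{\bf C3}] Estimate the phase on $\mathcal{M}$ \cite{Sz3}.
\item[{\bf C4}] Estimate the error made in the wave equation \cite{Sz4}.
\end{enumerate}}
This paper gives a new proof of {\bf C2}, the main theorem of \cite{Sz2}.

The phase provided by {\bf C1} has fewer than three derivatives in $L^2$ with respect to $x$, and only a few with respect to $\om$. The usual $L^2$ theory of Fourier integral operators \cite{St,RS} therefore does not apply. The only earlier proof of {\bf C2} that we know is the one in \cite{Sz2}. It uses the first and second dyadic decompositions, and then a third decomposition to remove a logarithmic loss. Interactions between different angles require repeated integrations by parts and the computation of iterated divergences. The diagonal terms require kernel estimates involving $\po^3u$. Existence has a separate proof, in which smooth initial data are deformed to flat data through solutions of the constraint equations.

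We replace these arguments by the following ingredients:
\begin{itemize}
\item On each spherical cap we interpolate the phase and its unit normal linearly between three directions. An elementary multiplier lemma disposes of the remainders, so that no kernel estimate is needed.
\item Directions at distance $t$ from each other are separated by one integration by parts. The gain is $t^\al+(\la t^2)^{-1/4}$, which is summable over dyadic $t\geq\la^{-1/2}$.
\item The parametrix almost commutes with frequency cutoffs adapted to any cap, with an error independent of the size of the cap. This reduces its surjectivity to that of the Fourier transform. Neither the constraint equations nor any higher regularity is involved.
\end{itemize}

\begin{remark}
No result of \cite{Sz2} is used, but several of its ideas are: the basic computation \eqref{basic}, the freezing of the symbol and the comparison with a linear phase on caps of radius $\la^{-1/2}$, and the two normal integrations by parts in section \ref{sec:freq}. Such caps are classical \cite{SSS,St}, and underlie the earlier rough parametrices of Smith \cite{Sm} and Smith and Tataru \cite{ST}. The Whitney decomposition is borrowed from bilinear restriction theory \cite{TVV}. Lemma \ref{mult} is an instance of the piecewise polynomial approximation of Schur multipliers due to Birman and Solomyak, see \cite{BS}. Formula \eqref{heinz} goes back to Heinz, see \cite{BR}. The Duhamel formula for commutators in section \ref{sec:comm} is standard.
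\end{remark}

Section 2 contains the assumptions and the statements. Section 3 sets up the linear approximation on caps. We prove the $L^2$ bound in section 4 and the main theorem in section 5. Three geometric lemmas are proved in the appendices.

\section{Main results}

\subsection{Presentation of the parametrix}

Let $(\s,g)$ be a complete connected Riemannian manifold of dimension three. Let $u$ be a real function on $\s\times\Sp$ such that $u$ and $\nabla u$ are continuous and $\nabla u\neq0$. Higher derivatives are taken in the weak sense. We write $\nabla u=a^{-1}N$ with $a>0$ and $|N|=1$. The level sets $P$ of the functions $u(\cdot,\om)$ are called leaves. We denote by $\Pi$ the orthogonal projection onto the leaves, by $\nabb$ the tangential part of $\nabla$, and by $\theta$ the second fundamental form, extended by $\theta(N,\cdot)=0$.

Throughout, $\xi=\la\om$ with $\la=|\xi|$. For a function or vectorfield $b(x,\om)$, put
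$$U_bf(x)=(2\pi)^{-3/2}\int_{\R^3}e^{i\la u(x,\om)}b(x,\om)f(\xi)\,d\xi,\qquad M=U_1.$$
Integral operators are first defined on compactly supported $f\in L^2$. With $\check f(\xi)=\overline{f(-\xi)}$, set
\begin{equation}\label{defMQ}
M_+f=Mf,\quad M_-f=\overline{M\check f},\quad Q_+f=U_{a^{-1}}f,\quad Q_-f=\overline{U_{a^{-1}}\check f}.
\end{equation}
Up to the factor $(2\pi)^{-3/2}$, these are the operators of \cite{Sz2}, with phases $\pm\la u(x,\pm\om)$. The sum of the two half wave parametrices has Cauchy data $(\phi_0,\phi_1)$ exactly when
\begin{equation}\label{system}
\left\{\begin{array}{l}
M_+f_++M_-f_-=\phi_0,\\
Q_+(\la f_+)-Q_-(\la f_-)=i\phi_1.
\end{array}\right.
\end{equation}

\subsection{Regularity assumptions on the phase}

A norm without subscript is an $L^2$ norm, or an operator norm between $L^2$ spaces. We set
$$\norm{H}_*=\sup_\om\sup_s\norm{H(\cdot,\om)}_{L^2(\{u(\cdot,\om)=s\})}.$$
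When only the directions of a cap are involved, $\om$ ranges over that cap. The estimates below hold uniformly in $\om$, and are numbered as in \cite{Sz2}.

\vspace{0.3cm}
{\em
\noindent{\bf Assumption 1} (regularity in $x$):
$$\norm{a-1}_{L^\infty}+\norm{\nabla a}_*+\norm{\nabb\nabla a}+\norm{\theta}_*+\norm{\nabla\theta}\les\ep.$$
\noindent{\bf Assumption 2} (regularity in $\om$): for some $0<\al<1$,
\begin{gather}
\norm{\po a}+\norm{\nabla\po a}+\norm{\po\theta}+\norm{\nabla\po\theta}\les\ep,\nonumber\\
|a(x,\om)-a(x,\om')|\les|\om-\om'|^\al,\label{holder}\\
\big||N(x,\om)-N(x,\om')|-|\om-\om'|\big|\les(\ep+|\om-\om'|)|\om-\om'|.\label{hypN}
\end{gather}
\noindent{\bf Assumption 3} (normal regularity): for $b=a$, $D=\ep$ and each $j\geq0$, there is a splitting $\nabla_Nb=b_1^j+b_2^j$ with
\begin{equation}\label{split}
2^{j/2}\norm{b^j_1}+\norm{b^j_2}_*+2^{-j/2}\big(\norm{\nabla_Nb^j_2}+\norm{b^j_2}_{L^2_uL^\infty(P)}\big)\les D.
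\end{equation}
\noindent{\bf Assumption 5} (approximate linearity): with $\phi_\nu(x)=u(x,\nu)\nu+\po u(x,\nu)$,
$$|u(x,\om)-\phi_\nu(x)\cdot\om|\les\ep|\om-\nu|^2.$$
}

\begin{remark}
All of this is contained in Assumptions 1--6 of \cite{Sz2}, where \eqref{holder} is written $\norm{\po^\al a}_{L^\infty}\les1$. We do not need Assumptions 4 and 6, the bounds on $\nabla\po^2N$ and $\po^3u$, or the differentiated forms of Assumption 5. Nor do we use that $u=x\cdot\om$ outside a compact set.
\end{remark}

As in \cite{Sz2}, $\ep$ is small. Its size and all implicit constants depend only on $\al$ and on the constants in the assumptions. The left side of \eqref{holder} is also $O(\ep)$. Replacing $\ep$ by $\ep^{1/2}$ and $\al$ by $\min(\al/2,1/3)$, we may thus suppose that
\begin{equation}\label{holder2}
|a(x,\om)-a(x,\om')|\les\ep|\om-\om'|^\al,\qquad 0<\al\leq1/3.
\end{equation}

\subsection{Statement of the theorems}

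For a scalar symbol $b$, define
$$\norm{b}_\cS=\norm{\nabla b}_*+\sup_\om\big(\norm{b}_{L^\infty}+\norm{\nabb\nabla b}+\norm{\po b}+\norm{\nabla\po b}\big).$$
We call $b$ {\em $D$-admissible} if $\norm{b}_\cS\les D$ and \eqref{split} holds for all $j\geq0$.

\begin{theorem}\label{th1}
Under the assumptions above, $\norm{U_bf}\les D\norm{f}$ for every $D$-admissible symbol $b$.
\end{theorem}

This is the conclusion of \cite[Theorem 2.8]{Sz2}, for the same symbols. That statement lists Assumption 4 where we use Assumptions 3 and 5. All three are hypotheses of the main theorem \cite[Theorem 2.10]{Sz2}, which we now state. Let $\dot H^1(\s)=\{\phi\in L^6:\nabla\phi\in L^2\}$. Every function with gradient in $L^2$ differs from an element of this space by a constant.

\begin{theorem}\label{th2}
Under the assumptions above, let $\phi_0\in\dot H^1(\s)$ and $\phi_1\in L^2(\s)$. Then \eqref{system} has exactly one solution with $\la f_\pm\in L^2(\R^3)$, and
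$$\norm{\la f_+}+\norm{\la f_-}\les\norm{\nabla\phi_0}+\norm{\phi_1}.$$
\end{theorem}

If $\la f\in L^2$, then $f$ is integrable near the origin and square integrable away from it. So Theorem \ref{th1} gives a meaning to $M_\pm f$.

\section{Linear approximation of the phase on caps}

\subsection{Caps, frames and charts}

A {\em cap} $C=\{\om:|\om-\nu|\leq t\}$ comes with a center $\nu$ and a radius $0<t\leq4$. Its {\em nodes} $\nu_1,\nu_2,\nu_3\in C$ are the vertices of an equilateral triangle of side $\min(t,\sqrt2)$ centered at $\nu$. Writing $\xi=\sum\xi^k\nu_k$, we have
\begin{equation}\label{normC}
|\xi|_C:=\sum_k|\xi^k|\simeq|\xi\cdot\nu|+t^{-1}|\xi\wedge\nu|.
\end{equation}
In particular $\la\leq|\xi|_C\les\la/t$, and $|\om^k|\les1$ when $|\om-\nu|\leq2t$. We let $C_0=\Sp$ be the cap of radius 4 whose nodes are the standard basis, and use the index 0 for the objects attached to it.

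Let $u_k,a_k,N_k$ be the values of $u,a,N$ at $\om=\nu_k$. Define $\Psi_C:\s\to\R^3$ and $L_C(x):\R^3\to T_x\s$ by
$$\Psi_C(x)\cdot\xi=\sum_k\xi^ku_k(x),\qquad L_C(x)\xi=\sum_k\xi^kN_k(x).$$

\begin{lemma}\label{charts}
(i) $|N(x,\om)-N(x,\om')|=(1+O(\ep))|\om-\om'|$, and $L_C^*L_C=1+O(\ep)$.

(ii) $\Psi_C$ is a bi-Lipschitz $C^1$ diffeomorphism with Jacobian $1+O(\ep)$. For $C=C_0$ the Lipschitz constants are $1+O(\ep)$.

(iii) For each $\om$ there is a global $C^1$ chart with first coordinate $u(\cdot,\om)$, which is bi-Lipschitz uniformly in $\om$.
\end{lemma}

The proof is in Appendix A. By (i), the frame $(W_k)$ dual to $(N_k)$ satisfies
\begin{equation}\label{dual}
g(W_k,L_C\xi)=\xi^k,\qquad |W_k|\les1/t.
\end{equation}
By (ii), the operator
$$F_Cf(x)=(2\pi)^{-3/2}\int e^{i\Psi_C(x)\cdot\xi}f(\xi)\,d\xi$$
is an isomorphism from $L^2(\R^3)$ onto $L^2(\s)$, with $F_C^*F_C=1+O(\ep)$.

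\subsection{Calculus inequalities}

Set $\norm{h}_\sharp=\norm{h}_{L^4(\s)}+\sup_P\norm{h}_{L^4(P)}$, where $P$ runs over the leaves of all directions. In the charts of Lemma \ref{charts}(iii), the Euclidean Sobolev and trace inequalities apply to $|h|$, for any tensor $h$. They give
\begin{gather}
\norm{h}_{L^4}^2\les\norm{h}_*\norm{\nabb h},\qquad \norm{h}_\sharp\les\norm{h}_{L^4}+\norm{\nabla h}\les\norm{h}+\norm{\nabla h},\label{sob}\\
\norm{h}_{L^2(\{u=s\})}\les\delta^{-1/2}\norm{h}_{L^2(\{s<u<s+\delta\})}+\delta^{1/2}\norm{\nabla h},\qquad\delta>0.\label{trace}
\end{gather}
In the first inequality, the direction $\om$ is fixed. The next lemma is also proved in Appendix A.

\begin{lemma}\label{calc}
(i) We have $\norm{\nabla b}_{L^4}\les\norm{b}_\cS$ and $\norm{bb'}_\cS\les\norm{b}_\cS\norm{b'}_\cS$. The symbol $a^{-1}-1$ is $\ep$-admissible.

(ii) If $\norm{b}_\cS\leq1$, then on a cap of center $\nu$ and radius $t$,
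$$\norm{b-b(\cdot,\nu)}_*\les t,\qquad\norm{\nabb b-(\nabb b)(\cdot,\nu)}_*\les t^{1/2}.$$

(iii) We have $\norm{\nabla N}_\sharp\les\ep$. For $N=N(\cdot,\om)$ and $N'=N(\cdot,\om')$, there is a function $\kappa$ with $\norm{\kappa}_\sharp\les\ep$ such that, for all vectors $Y$,
\begin{equation}\label{key}
|\nabla_Y(N-N')|\leq\big(|\om-\om'||Y|+|g(Y,N)|\big)\kappa.
\end{equation}
\end{lemma}

\subsection{The remainders}

The errors of linear interpolation are
$$r_C=u-\Psi_C\cdot\om,\qquad E_C=N-L_C\om.$$

\begin{lemma}\label{rem}
If $|\om-\nu|\leq2t$, then $|r_C|\les\ep t^2$ and $|E_C|\les\ep t^{1+\al}$.
\end{lemma}

The proof is in Appendix B. Both exponents exceed 1, which is half the dimension of the sphere. This turns the pointwise bounds into operator bounds.

\begin{lemma}\label{mult}
Let $\Gamma$ be a measurable subset of the cone over $C$. Let $K:L^2(\Gamma)\to L^2(\s)$ be a bounded operator with a bounded kernel $k(x,\xi)$. Then the operators with kernels $r_Ck$ and $E_Ck$ have norms $O(\ep t^2\norm{K})$ and $O(\ep t^{1+\al}\norm{K})$ respectively.
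\end{lemma}

\noindent{\bf Proof.} Put $t_n=2^{-n}t$. For $n\geq1$, a dyadic grid of $\R^3$ gives nested partitions of $C$ into $O(4^n)$ pieces of diameter at most $t_n$. Assign to each piece a cap of radius $t_n$ centered in it. At level 0 the only piece, and its cap, is $C$. On a piece with cap $C'$, let $N^{(n)}=L_{C'}\om$. Lemma \ref{rem} shows that $E_C=\sum_{n\geq0}(N^{(n+1)}-N^{(n)})$, with uniform convergence.

Consider a piece $p$ of level $n+1$. Let $C''$ be its cap and $C'$ the cap of its parent. Taking nodes and coordinates with respect to $C''$, we have on $p$
$$N^{(n+1)}-N^{(n)}=\sum_k\om^kE_{C'}(x,\nu_k).$$
The variables are separated here, with $|\om^k|\les1$ and $|E_{C'}(x,\nu_k)|\les\ep t_n^{1+\al}$. Hence the $n$th term of the series contributes at most
$$\ep t_n^{1+\al}\norm{K}\sum_p\norm{\one_pf}\les\ep t^{1+\al}2^{-n\al}\norm{K}\norm{f},$$
and we sum over $n$. For $r_C$, replace $L_{C'}\om$ by $\Psi_{C'}\cdot\om$ and $1+\al$ by 2. \QED

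\section{Proof of Theorem \ref{th1} ($L^2$ boundedness)}

\subsection{The basic computation}

For fixed $\om$, the integral in $\la$ which defines $U_Hf$ is a function of $u$ alone. By Plancherel's theorem its $L^2(du)$ norm is a multiple of $\norm{\la^2f(\la\om)}_{L^2(d\la)}$. We use the coarea formula, and then the Cauchy--Schwarz inequality in $\om$. For $f$ supported in the cone over a cap of radius $t$, this gives
\begin{equation}\label{basic}
\norm{U_Hf}\les t\norm{H}_*\norm{\la f},\qquad|\langle U_Hf,h\rangle|\les\sup_\om\norm{H}\,\norm{h}_*\norm{\la f}.
\end{equation}

\subsection{Structure of the proof of Theorem \ref{th1}}

We pass from a narrow cone to an annulus, and then to all frequencies. Let $\one_j$ be the indicator function of $\{2^j\leq\la<2^{j+1}\}$.

\begin{proposition}[Step 1: the diagonal term]\label{diag}
Let $C$ be a cap of radius $t$, and let $\La t^2\les1$. If $f$ is supported in $\{\la\leq2\La,\ \om\in C\}$, then
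$$\norm{Mf-F_Cf}\les\ep\norm{f},\qquad\norm{U_bf}\les\norm{b}_\cS\norm{f}.$$
\end{proposition}

\begin{proposition}[Step 2: summation in angle]\label{angle}
Let $\La>0$. If $f$ is supported in $\{\La/2\leq\la\leq2\La\}$, then
$$\norm{U_bf}\les\norm{b}_\cS\norm{f},\qquad\norm{Mf}=(1+O(\ep))\norm{f}.$$
\end{proposition}

\begin{proposition}[Step 3: summation in frequency]\label{freq}
If $b$ is $1$-admissible, then
$$\norm{\one_kF_0^{-1}U_b\one_j}\les2^{-|j-k|/2},\qquad j\geq0,\ k\in\mathbb{Z}.$$
\end{proposition}

Proposition \ref{freq} and Schur's test bound $U_b$ on $\{\la\geq1\}$. Proposition \ref{diag} with $C=C_0$ bounds it on $\{\la<1\}$. By homogeneity in $D$, Theorem \ref{th1} follows. \QED

\subsection{Proof of Proposition \ref{diag} (the diagonal term)}

Expand $e^{i\la u}=e^{i\Psi_C\cdot\xi}\sum_n(i\la r_C)^n/n!$. Applying Lemma \ref{mult} $n$ times to $F_C$, we bound the $n$th operator by $O(\ep\La t^2)^n/n!$. This proves the first estimate. For the second, write $U_b=b(\cdot,\nu)M+U_{b-b(\cdot,\nu)}$. By \eqref{basic} and Lemma \ref{calc}(ii), the last operator has norm $O(\La t^2\norm{b}_\cS)$. \QED

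\subsection{Proof of Proposition \ref{angle} (almost orthogonality in angle)}

The case $\La\leq1$ follows from Proposition \ref{diag}. Let $\La>1$, and restrict all operators to the annulus $\La/2\leq\la\leq2\La$. Put
$$A=\max\Big(1,\sup_{\norm{b}_\cS\leq1}\norm{U_b}\Big).$$
Proposition \ref{diag} shows that $A$ is finite. We must bound it independently of $\La$.

\subsubsection{The Whitney decomposition}

A {\em cell} of size $t\in2^{\mathbb{Z}}$ is a nonempty intersection of $\Sp$ with a half-open dyadic cube of side $t$. Two cells of size $t$ are {\em neighbors} if their distance is at most $10t$. They form a {\em Whitney pair} if they are not neighbors but their parents are. Let $\sigma$ be the largest power of 2 not exceeding $\La^{-1/2}/4$. Then $\Sp\times\Sp$ is the disjoint union of the sets $q\times q'$, where $(q,q')$ runs over the neighbors of size $\sigma$ and the Whitney pairs of size $\sigma\leq t\leq1/8$. Each cell occurs in $O(1)$ pairs. Neighbors lie in a common cap of radius $16\sigma$, and Whitney pairs in a common cap of radius $32t$.

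Write $L^2(q)$ for the functions supported in the part of the annulus over $q$. Fix a Whitney pair of size $t$, and set
$$I=\sup_{\norm{b}_\cS,\norm{b'}_\cS\leq1}\norm{U_{b'}^*U_b}_{L^2(q)\to L^2(q')},\qquad e(t)=t^\al+(\sigma/t)^{1/2}.$$
We will prove the two estimates
\begin{equation}\label{whit}
I\les e(t)(\ep A^2+A^{3/2}),\qquad\norm{M^*M}_{L^2(q)\to L^2(q')}\les\ep\big(I+e(t)A^2\big).
\end{equation}
They imply the proposition. Indeed, expand $\norm{U_bf}^2$ over the pairs, and use Proposition \ref{diag} for the neighbors. Since $\sum_te(t)\les1$, we obtain
$$A^2\les1+\ep A^2+A^{3/2},$$
and so $A\les1$. Now take $b=1$. The Whitney pairs contribute $O(\ep)\norm{f}^2$ in total. For neighbors, Proposition \ref{diag} in their common cap gives
$$\langle M\one_qf,M\one_{q'}f\rangle=\langle\one_qf,\one_{q'}f\rangle+O(\ep)\norm{\one_qf}\norm{\one_{q'}f}.$$
Summing, we find $\norm{Mf}^2=(1+O(\ep))\norm{f}^2$.

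\subsubsection{A separating vectorfield}

Let $C$ be the common cap of $q$ and $q'$, with center $\nu$. Choose $\mu\in q$ and $\mu'\in q'$, and put $z=(\mu-\mu')/|\mu-\mu'|$. Since $z\cdot\mu=-z\cdot\mu'=|\mu-\mu'|/2>5t$, we have
\begin{equation}\label{sign}
z\cdot\xi\simeq\La t\ \textrm{ over }q,\qquad-z\cdot\xi\simeq\La t\ \textrm{ over }q'.
\end{equation}
Define $Z$ by $g(Z,L_C\xi)=z\cdot\xi$ for all $\xi$. Then $|Z|\les1$, and over $q\cup q'$,
$$g(Z,N)=z\cdot\om+g(Z,E_C)=O(t).$$
The functions $g(Z,N_k)$ are constant. With $W=\sum W_k$, it follows that
$$\dv Z=\sum_kg(\nabla_{W_k}Z,N_k)=-g\Big(Z,\nabla_WN_1+\sum_k\nabla_{W_k}(N_k-N_1)\Big).$$
We have $g(W,L_C\xi)=\sum\xi^k=(\xi\cdot\nu)/(\nu_1\cdot\nu)$, so $|W|\les1$. Also $|W_k|\les1/t$ and $|g(W_k,N_1)|\leq1$. Lemma \ref{calc}(iii) therefore yields
\begin{equation}\label{divZ}
\norm{\dv Z}_{L^4}\les\ep.
\end{equation}

\subsubsection{Proof of \eqref{whit}}

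Let $\norm{b}_\cS\leq1$, and let $f$ be a unit vector of $L^2(q)$ or $L^2(q')$. Since $\nabla u=a^{-1}N$,
\begin{equation}\label{expand}
\nabla_ZU_bf=iU_b(z\cdot\xi f)+iU_{(a^{-1}-1)b}(z\cdot\xi f)+iU_{g(Z,E_C)a^{-1}b}(\la f)+U_{\nabla_Zb}f.
\end{equation}
By Lemma \ref{mult}, the third term has norm $O(\ep\La t^{1+\al}A)$.

For the fourth, note that $\norm{U_bf}_{L^\infty}\les\norm{f}_{L^1}\les\La^{3/2}t$. Interpolating with the $L^2$ bound,
\begin{equation}\label{L4}
\norm{U_bf}_{L^4}\les A^{1/2}\La^{3/4}t^{1/2}\simeq\La t\,(\sigma/t)^{1/2}A^{1/2}.
\end{equation}
Let $V=(\nabb b)(\cdot,\nu)$. Since $g(Z,N)=O(t)$, Lemma \ref{calc} gives
$$\nabla_Zb=g(Z,V)+R,\qquad\norm{V}_{L^4}\les1,\qquad\norm{R}_*\les t^{1/2}.$$
Thus $U_{\nabla_Zb}f=g(Z,V)Mf+U_Rf$. We estimate these terms by \eqref{L4} and \eqref{basic} respectively. Using also \eqref{divZ}, we obtain
\begin{equation}\label{errors}
\norm{U_{\nabla_Zb}f}\les\La t\,e(t)A^{1/2},\qquad\norm{(\dv Z)U_bf}\les\ep\La t\,e(t)A^{1/2}.
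\end{equation}

Now let $v=U_bf$ and $v'=U_{b'}f'$, with unit vectors $f\in L^2(q)$ and $f'\in L^2(q')$. The field $v\overline{v'}Z$ and its divergence are integrable, so
$$\langle\nabla_Zv,v'\rangle+\langle v,\nabla_Zv'\rangle+\langle(\dv Z)v,v'\rangle=0.$$
Insert \eqref{expand} for $v$ and for $v'$. Let $K=U_{b'}^*U_b:L^2(q)\to L^2(q')$. Let $p$ be multiplication by $z\cdot\xi$ on $L^2(q)$, and $p'$ multiplication by $-z\cdot\xi$ on $L^2(q')$. The first terms of \eqref{expand} give $i\langle(Kp+p'K)f,f'\rangle$. The second terms give $O(\ep\La tI)$, because $\norm{(a^{-1}-1)b}_\cS\les\ep$. The others have just been estimated. Hence
\begin{equation}\label{sylv}
\norm{Kp+p'K}\les\La t\big(\ep I+\ep e(t)A^2+e(t)A^{3/2}\big).
\end{equation}
If $b=b'=1$, the last term is not needed, since $\nabla_Zb=\nabla_Zb'=0$. By \eqref{sign}, both $p$ and $p'$ are bounded below by a multiple of $\La t$. The identity
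\begin{equation}\label{heinz}
K=\int_0^\infty e^{-sp'}(Kp+p'K)e^{-sp}\,ds
\end{equation}
then gives $\norm{K}\les(\La t)^{-1}\norm{Kp+p'K}$. Take the supremum over $b,b'$ and absorb $\ep I$ to get the first part of \eqref{whit}. The case $b=b'=1$ gives the second. \QED

\subsection{Proof of Proposition \ref{freq} (almost orthogonality in frequency)}\label{sec:freq}

Let $f=\one_jf$ and $\norm{f}=1$. In the cap $C_0$ we have $N=\sum\om^lN_l+E_0$. Hence, by Lemma \ref{mult}, the upper bound of Proposition \ref{angle} also holds for the symbols $a^{\pm1}bN$. Together with \eqref{basic}, this gives
$$\norm{\nabla U_bf}\leq\norm{U_{\nabla b}f}+\norm{U_{a^{-1}bN}(\la f)}\les2^j.$$
Since $\Psi_0$ is bi-Lipschitz, the case $k\geq j$ follows.

Let $k<j$. We use twice the identity
\begin{equation}\label{normal}
U_Hf=\dv U_{aHN}\tilde f-U_{\dv(aHN)}\tilde f,\qquad\tilde f=f/(i\la).
\end{equation}
First take $H=b$. By \eqref{split} for $a$ and $b$, we have $\dv(abN)=H_1+H_2$, where
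$$H_1=ab^j_1+ba^j_1,\qquad H_2=ab^j_2+ba^j_2+ab\tr\theta.$$
These satisfy
$$\norm{H_1}\les2^{-j/2},\qquad\norm{H_2}_*\les1,\qquad\norm{\dv(aH_2N)}\les2^{j/2}.$$
Indeed, the last function is dominated by
$$|\nabla_Na^j_2|+|\nabla_Nb^j_2|+|\nabla\theta|+(|a^j_2|+|b^j_2|+|\theta|)(|\nabla a|+|\nabla b|+|\theta|).$$
The products involving $a^j_2$ or $b^j_2$ are estimated in $L^2_uL^\infty(P)\times L^\infty_uL^2(P)$, and the others in $L^4\times L^4$.

Apply \eqref{normal} again, to $U_{H_2}\tilde f$. The fields $U_{abN}\tilde f$ and $U_{aH_2N}(\tilde f/\la)$ have norm $O(2^{-j})$, by Proposition \ref{angle} and by \eqref{basic} respectively. The second part of \eqref{basic} applies to the two remaining terms. We conclude that
\begin{equation}\label{negative}
|\langle U_bf,h\rangle|\les2^{-j}\norm{\nabla h}+2^{-j/2}\norm{h}_*.
\end{equation}
Let $\varphi=\one_k\varphi$ be a unit vector, and let $J$ be the Jacobian of $\Psi_0$. Then $\langle F_0^{-1}U_bf,\varphi\rangle=\langle U_bf,h\rangle$ with $h=JF_0\varphi$. As $J$ is a smooth function of the $a_l$ and the $g(N_l,N_m)$, we have $\norm{\nabla J}_{L^4}\les\ep$. Bernstein's inequality gives $\norm{\nabla h}\les2^k+2^{3k/4}$, and \eqref{trace} gives $\norm{h}_*\les2^{k/2}$. Since $j\geq0$, the right side of \eqref{negative} is $O(2^{(k-j)/2})$. \QED

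\section{Proof of Theorem \ref{th2}}

\subsection{Structure of the proof of Theorem \ref{th2}}

For a cap $C$, let $\one_C$ be the indicator function of the cone over $C$. We work with the following bounded operators on $L^2(\R^3)$:
$$T_C=F_C^{-1}M\one_C,\qquad T=F_0^{-1}M.$$
Functions of $\xi$ are identified with multiplication operators. Fix smooth real functions $\psi_j(\la)=\psi(2^{-j}\la)$, supported in $[2^{j-1},2^{j+1}]$, with $\sum_{j\in\mathbb{Z}}\psi_j^2=1$.

\begin{proposition}[Commutators]\label{comm}
Let $C$ be a cap. Let $S$ be either $T_C$, or $F_C^{-1}F_{C'}$ for a cap $C'\subset C$ of half the radius. In the coordinates of $C$, and for compactly supported $f$,
\begin{equation}\label{comm1}
\norm{[\xi^k,S]f}\les\ep\big\||\xi|_Cf\big\|.
\end{equation}
If $m(\xi)=\chi(\xi^1/\La,\xi^2/\La,\xi^3/\La)$, with $\chi$ in a fixed bounded subset of $C_c^\infty(\R^3)$, then
\begin{equation}\label{comm2}
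\norm{[m,S]}\les\ep,
\end{equation}
uniformly in $\La>0$ and in the caps.
\end{proposition}

\begin{proposition}[Almost isometry]\label{iso}
We have $T^*T=1+O(\ep^{1/2})$. For the standard coordinates, $\norm{[\om^k,T]}\les\ep^{1/2}$. Moreover,
\begin{equation}\label{square}
\sum_j\norm{[\psi_j,T]f}^2+\sum_j\norm{[\psi_j,T^*]f}^2\les\ep\norm{f}^2.
\end{equation}
\end{proposition}

\begin{proposition}[Surjectivity]\label{onto}
The operator $T$ is onto.
\end{proposition}

We first deduce the theorem. By Propositions \ref{iso} and \ref{onto}, and by \eqref{defMQ}, the operators $M_\pm$ are invertible and $\norm{M_\pm^{-1}}\les1$. Let $G=F_0\la F_0^{-1}$ be the pull-back of $\sqrt{-\Delta}$ by $\Psi_0$. It is an isomorphism from $\dot H^1(\s)$ onto $L^2(\s)$, and it commutes with complex conjugation. Since $\la=\sum\om^k\xi^k$,
$$[\la,T]f=\sum_k\om^k[\xi^k,T]f+\sum_k[\om^k,T](\xi^kf),$$
which has norm $O(\ep^{1/2}\norm{\la f})$. By density and \eqref{defMQ}, whenever $\la f\in L^2$ we have $M_\pm f\in\dot H^1(\s)$ and
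$$\norm{GM_\pm f-M_\pm(\la f)}\les\ep^{1/2}\norm{\la f}.$$
Theorem \ref{th1} applied to $a^{-1}-1$ gives $\norm{Q_\pm-M_\pm}\les\ep$.

Apply $G$ to the first line of \eqref{system} and set $h_\pm=\la f_\pm$. We obtain the equivalent system
$$\big(M_+h_++M_-h_-,\ M_+h_+-M_-h_-\big)+\mathcal{R}(h_+,h_-)=(G\phi_0,i\phi_1),$$
where $\mathcal{R}$ is linear and $\norm{\mathcal{R}}\les\ep^{1/2}$. The main part has the bounded inverse
$$(v,w)\mapsto\tfrac12\big(M_+^{-1}(v+w),M_-^{-1}(v-w)\big).$$
A Neumann series gives existence, uniqueness and the estimate of Theorem \ref{th2}. \QED

\subsection{Proof of Proposition \ref{comm} (commutators)}\label{sec:comm}

In the chart $(u_1,u_2,u_3)$ we have $\partial/\partial u_k=a_kW_k$. Therefore
$$F_C\,\xi^kF_C^{-1}=-ia_k\nabla_{W_k}.$$
By \eqref{dual}, $\nabla_{W_k}u=a^{-1}(\om^k+g(W_k,E_C))$. So for $f$ supported in the cone over $C$,
$$-ia_k\nabla_{W_k}Mf=a_kU_{a^{-1}}(\xi^kf)+a_kU_{g(W_k,E_C)a^{-1}}(\la f).$$
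Theorem \ref{th1} gives $a_kU_{a^{-1}}=M+O(\ep)$. By Lemma \ref{mult} and $|W_k|\les1/t$, the last term has norm $O(\ep t^\al\norm{\la f})$. This proves \eqref{comm1} for $T_C$.

Next let $\nu'_l$ and $\xi'^l$ be the nodes and coordinates of $C'$. Lemma \ref{rem} and the same formula for $\nabla_{W_k}u$ give $a_k\nabla_{W_k}u(\cdot,\nu'_l)=(\nu'_l)^k+O(\ep)$. Thus
$$-ia_k\nabla_{W_k}F_{C'}f=\sum_l\big((\nu'_l)^k+O(\ep)\big)F_{C'}(\xi'^lf).$$
Here $\sum_l(\nu_l')^k\xi'^l=\xi^k$, and $|\xi|_{C'}\les|\xi|_C$ by \eqref{normC}. This proves \eqref{comm1} in the second case.

For \eqref{comm2}, put $\zeta^k=\xi^k/\La$. By \eqref{comm1}, $\norm{[\zeta^k,S]f}\les\ep\norm{|\zeta|f}$. Differentiating $e^{-isy\cdot\zeta}Se^{isy\cdot\zeta}f$ in $s$, we find
$$\norm{[e^{iy\cdot\zeta},S]f}\les\ep|y|\,\norm{|\zeta|f},\qquad y\in\R^3.$$
Fourier inversion then gives $\norm{[\chi(\zeta),S]f}\les\ep\norm{|\zeta|f}$, and the same holds with $\zeta^k\chi$ in place of $\chi$. To remove the weight, take $f$ compactly supported away from the origin. Write $f=\sum\zeta^kf_k$ with $f_k=\zeta^k|\zeta|^{-2}f$. Then
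$$[\chi,S]f=\sum_k\big([\zeta^k\chi,S]f_k-\chi[\zeta^k,S]f_k\big),$$
and $\norm{|\zeta|f_k}\leq\norm{f}$. \QED

\subsection{Proof of Proposition \ref{iso} (almost isometry)}

We claim that
\begin{equation}\label{mikhlin}
\norm{[m,T]}\les\ep^{1/2}\qquad\textrm{if }|\partial^\beta m|\les_\beta\la^{-|\beta|}\textrm{ for all }\beta.
\end{equation}
On $\{\la<1\}$, Proposition \ref{diag} gives $T=1+O(\ep)$, so this region contributes $O(\ep)$. For $j\geq0$ and $k\in\mathbb{Z}$, we have
$$\norm{\one_k[m,T]\one_j}\les\min(\ep,2^{-|j-k|/2}).$$
The second bound is Proposition \ref{freq}. The first is \eqref{comm2}, since at most four of the functions $m\psi_l^2$ contribute to this block. Schur's test proves \eqref{mikhlin}.

We apply \eqref{mikhlin} to $m=\om^k$, and to finite sums $m=\sum\pm\psi_j$. Averaging over the signs gives \eqref{square}. Finally, by \eqref{square} and Proposition \ref{angle},
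$$\norm{Tf}=\Big(\sum_j\norm{\psi_jTf}^2\Big)^{1/2}=\Big(\sum_j\norm{T\psi_jf}^2\Big)^{1/2}+O(\ep^{1/2})\norm{f}=(1+O(\ep^{1/2}))\norm{f}.$$
This is equivalent to $T^*T=1+O(\ep^{1/2})$. \QED

\subsection{Proof of Proposition \ref{onto} (surjectivity)}

For a cap $C$ with center $\nu$ and radius $t$, and for $\La>0$, define
$$B(C,\La)=\{\La/2\leq\la\leq2\La,\ |\om-\nu|\leq t/2\}.$$
We call $(C,\La)$ {\em deficient} if some $\varphi\neq0$ supported in $B(C,\La)$ satisfies $\norm{T_C^*\varphi}\leq\frac12\norm{\varphi}$.

\begin{lemma}\label{descent}
If $(C,\La)$ is deficient, then there is a deficient pair $(C',\La')$ such that $C'$ has half the radius of $C$ and $\La'\leq2\La$.
\end{lemma}

Let us see how the lemma implies the proposition. The range of $T$ is closed, by Proposition \ref{iso}. If $T$ is not onto, then $T^*\varphi=0$ for some $\varphi\neq0$. By \eqref{square},
$$\sum_j\norm{T^*\psi_j\varphi}^2\les\ep\sum_j\norm{\psi_j\varphi}^2,$$
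so $(C_0,2^j)$ is deficient for some $j$. Each application of Lemma \ref{descent} divides $\La t^2$ by at least 2. After finitely many steps we reach a deficient pair with $\La t^2\leq1$. But then Proposition \ref{diag} shows that every $\varphi$ supported in $B(C,\La)$ satisfies
$$\norm{T_C^*\varphi}\norm{\varphi}\geq|\langle\varphi,T_C\varphi\rangle|\geq(1-O(\ep))\norm{\varphi}^2.$$
This is a contradiction. \QED

\subsubsection{Proof of Lemma \ref{descent}}

Let $\varphi$ be a unit vector as in the definition, and let $B=B(C,\La)$.

\vspace{0.2cm}
\noindent{\bf Removing the component in the range.} Proposition \ref{iso} implies $T_C^*T_C=\one_C+O(\ep^{1/2})$. Hence $\varphi_0=\varphi-T_CT_C^*\varphi$ satisfies
\begin{equation}\label{phi0}
\norm{\varphi_0}\les1,\qquad\norm{T_C^*\varphi_0}\les\ep^{1/2},\qquad\norm{\one_B\varphi_0}\geq\langle\varphi_0,\varphi\rangle=1-\norm{T_C^*\varphi}^2\geq\tfrac34.
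\end{equation}

\vspace{0.2cm}
\noindent{\bf Localizing.} In the coordinates $\zeta^k=\xi^k/\La$, the set $B$ lies in a fixed ball. Take a fixed smooth real partition of unity in $\zeta$, whose members have supports of small diameter $c$. Only $O(1)$ members meet $B$. So one of these, say $m$, satisfies $\norm{m\varphi_0}\gtrsim1$.

Choose a point $\La'\nu'$ of $B\cap\operatorname{supp}m$, with $|\nu'|=1$. Let $C'$ be the cap of center $\nu'$ and radius $t/2$. Then $C'\subset C$ and $\La/2\leq\La'\leq2\La$. By \eqref{normC}, every $\xi\in\operatorname{supp}m$ satisfies
$$|\xi-\La'\nu'|\les c\La,\qquad|\xi\wedge\nu'|\les ct\La.$$
If $c$ is a small enough absolute constant, $m$ is thus supported in $B(C',\La')$.

\vspace{0.2cm}
\noindent{\bf Changing the chart.} Let $S=F_C^{-1}F_{C'}$. It is invertible, and $S^*S=1+O(\ep)$. Since $ST_{C'}=T_C\one_{C'}$, we have $T_{C'}^*S^*=\one_{C'}T_C^*$. The function $\varphi'=mS^*\varphi_0$ is supported in $B(C',\La')$. By \eqref{comm2}, $\varphi'=S^*m\varphi_0+O(\ep)$, so $\norm{\varphi'}\gtrsim1$. Using \eqref{comm2} again, and then \eqref{phi0},
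$$T_{C'}^*\varphi'=\one_{C'}T_C^*m\varphi_0+O(\ep)=\one_{C'}mT_C^*\varphi_0+O(\ep)=O(\ep^{1/2}).$$
None of the constants depends on $C$ or $\La$. For $\ep$ small, $(C',\La')$ is therefore deficient. \QED

\appendix

\section{Proof of Lemmas \ref{charts} and \ref{calc}}

\noindent{\bf Proof of Lemma \ref{charts}.} (i) By \eqref{hypN}, $N(x,\cdot)$ is a continuous and locally injective map between two-spheres. It is a local homeomorphism by invariance of domain, hence a covering, hence a homeomorphism. Again by \eqref{hypN}, it multiplies lengths of curves by $1+O(\ep)$. So it does the same to geodesic distances, and therefore to chords.

The basis $\nu_1$, $(\nu_2-\nu_1)/t$, $(\nu_3-\nu_1)/t$ is uniformly nondegenerate. By polarization, the Gram matrix of its image under $L_C$ depends linearly on the numbers $|N_k-N_l|^2/t^2$, with bounded coefficients and a constant term. These numbers equal $|\nu_k-\nu_l|^2/t^2+O(\ep)$. Hence $L_C^*L_C=1+O(\ep)$.

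(ii) We have $(d\Psi_C)^*\nu_k=a_k^{-1}L_C\nu_k$. So the Jacobian is $1+O(\ep)$, and $d\Psi_C$ and its inverse are bounded on $\s$. Hadamard's theorem states that a $C^1$ map from a complete connected manifold to $\R^3$ is a diffeomorphism if its differential has a uniformly bounded inverse. It applies here. For $C_0$ the nodes are orthonormal, so $d\Psi_0$ is within $O(\ep)$ of an isometry.

(iii) For $C_0$, part (i) gives $g(N,N_k)=\om^k+O(\ep)$. Hence $\nabla r_0=O(\ep)$. The map $\Psi_0+r_0(\cdot,\om)\om$ is then a bi-Lipschitz diffeomorphism, and its component along $\om$ is $u$. \QED

\vspace{0.3cm}
\noindent{\bf Proof of Lemma \ref{calc}.} (i) By \eqref{sob}, both $\nabla b$ and $\po b$ are $O(\norm{b}_\cS)$ in $L^4$. The other statements follow from the product and chain rules. For the splitting of $\nabla_N(a^{-1})$, multiply that of $\nabla_Na$ by $-a^{-2}$, and estimate $a^j_2\nabla_Na$ in $L^2_uL^\infty(P)\times L^\infty_uL^2(P)$.

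(iii) The symmetry of $\nabla^2u$ gives
\begin{equation}\label{frame}
\nabla_YN=\theta Y+g(Y,N)\nabla_NN,\qquad\nabla_NN=-a^{-1}\nabb a.
\end{equation}
Thus $\norm{\nabla N}_{L^4}\les\ep$, by \eqref{sob}. The symmetry of $\nabla^2b$ gives
\begin{equation}\label{hess}
\norm{\nabla(\nabb b)}\les\norm{\nabb\nabla b}+\norm{\nabla N}_{L^4}\norm{\nabla b}_{L^4}\les\norm{b}_\cS.
\end{equation}
Applying this to $a-1$, we get $\norm{\nabla^2N}\les\ep$. Now \eqref{sob} yields $\norm{\nabla N}_\sharp+\norm{\po\theta}_\sharp\les\ep$. Subtract the identities \eqref{frame} for $\om$ and $\om'$. This proves \eqref{key}, with $\kappa$ a constant multiple of
$$\frac{|\theta(\cdot,\om)-\theta(\cdot,\om')|}{|\om-\om'|}+|\nabla N|+|\nabla N'|.$$

(ii) The function $b-b(\cdot,\nu)$ is $O(t)$ in $H^1(\s)$, so the first bound is \eqref{trace} with $\delta=1$. With $\Pi_\nu$ the projection for the direction $\nu$, put
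$$h=\nabb b-(\nabb b)(\cdot,\nu)=\Pi_\nu\nabla\big(b-b(\cdot,\nu)\big)+(\Pi-\Pi_\nu)\nabla b.$$
On a slab $\{s<u<s+t\}$, the two terms on the right are $O(t)$ and $O(t^{3/2})$ in $L^2$. Also $\norm{\nabla h}\les1$, by \eqref{hess}. The second bound is then \eqref{trace} with $\delta=t$. \QED

\section{Proof of Lemma \ref{rem}}

Fix $\om$, and drop the index $C$. Assumption 5 gives $u=\phi_\om\cdot\om$ and $u_k=\phi_\om\cdot\nu_k+O(\ep t^2)$. Since $\om=\sum\om^k\nu_k$, it follows that $|r|\les\ep t^2$.

We next compare $E$ with the tangential gradient of $r$. By Lemma \ref{charts}(i),
$$g(E,N)=\sum_k\om^k\big(\nu_k\cdot\om-g(N_k,N)\big)=O(\ep t^2).$$
Moreover,
$$a\nabb r=-\sum_k\om^k\frac{a}{a_k}\Pi N_k=\Pi E+\sum_k\om^k\Big(1-\frac{a}{a_k}\Big)\Pi N_k.$$
Since $|\Pi N_k|\les t$, these identities and \eqref{holder2} give
\begin{equation}\label{Er}
E=a\nabb r+O(\ep t^{1+\al}).
\end{equation}

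Now write
$$E=\sum_k\om^k(N-N_k)+\Big(1-\sum_k\om^k\Big)N,\qquad1-\sum_k\om^k=\sum_k\om^k(\nu_k\cdot\om-1)=O(t^2).$$
Lemma \ref{calc}(iii), with $Y$ tangent to the leaves, shows that $\norm{\nabb|E|}_{L^4(P)}\les\ep t$ on almost every leaf $P$. Identify such a leaf with $\R^2$ by Lemma \ref{charts}(iii). By Morrey's inequality, $|E|$ varies by $O(\ep t\rho^{1/2})$ on any disc of radius $\rho$.

Every such disc contains a point where $|\nabb r|\les\ep t^2/\rho$. To find it, minimize $r(y)+c\,\ep t^2|y-y_0|^2/\rho^2$, where $y_0$ is the center and $c$ is a large constant. Combining these facts with \eqref{Er},
$$|E(y_0)|\les\ep\big(t\rho^{1/2}+t^2/\rho+t^{1+\al}\big).$$
Choose $\rho=t^{2/3}$, and recall that $\al\leq1/3$. This gives $|E|\les\ep t^{1+\al}$ on almost every leaf, and hence everywhere by continuity. \QED

\end{document}
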